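\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{T3A}{Theorem 3.1A}
\newtheorem*{T3B}{Theorem 3.1B}
\newtheorem*{C3}{Corollary 3.2}
\newtheorem*{T4A}{Theorem 4.1A}
\newtheorem*{T4B}{Theorem 4.1B}
\newtheorem*{T5A}{Theorem 5.1A}
\newtheorem*{T5B}{Theorem 5.1B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{\bf Motzkin's problem and dense-packings\\
in the hard-core model\\ with three excluded differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{{\em Mathematics Subject Classification:} 11B05, 05C69, 05C15,
82B20. {\em Key words and phrases:} hard-core model, missing differences,
distance graph, local repelling forces, m-potential, stepped surface,
lonely runner.}

\begin{abstract}
We determine the largest density of a set of integers in which no two
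elements differ by a member of $D$, for every three-element set $D$. It
equals the lonely runner number $\kappa(D)=\max_\xi\min_{d\in D}\|\xi d\|$.
This answers a question going back to Cantor and Gordon (1973) and
Haralambis (1977). The same equality is proved for three differences
generating any infinite abelian group, and for two differences generating
any finite one. For $D=\{x,y,y-x,y+x\}$ with $x,y$ odd, where the equality
generally fails, we prove the formula conjectured by Liu and Zhu. The proofs
are phrased in terms of the local repelling forces of Mazel, Stuhl and Suhov and use no computer.
\end{abstract}

\section{Introduction}

This paper concerns the densest configurations of a hard-core (HC) lattice
gas on $\Z$. The parameter of the model is a finite set $D$ of positive
integers, the \emph{excluded differences}. A configuration is a function
$\phi:\Z\to\{0,1\}$; we also regard it as the set of its occupied sites, or
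particles. It is an \emph{admissible configuration} (AC) if no two particles
differ by an element of $D$. Put
\begin{equation}
\mu(D)=\sup_{\phi\ \mathrm{admissible}}\ \limsup_{N\to\infty}
\frac{\sharp(\phi\cap[-N,N])}{2N+1}.
\end{equation}
The problem of finding $\mu(D)$ is due to Motzkin; see \cite{CG}. The same
number governs the asymptotics of channel assignment \cite{RP}, and
$1/\mu(D)$ is the fractional chromatic number of the distance graph on $\Z$
with edges $\{n,n+d\}$, $d\in D$ \cite{CLZ}.

Dense ACs can be obtained from rotations of the circle. Write $\|\cdot\|$ for
the distance to the nearest integer, and let
\begin{equation}
\kappa(D)=\max_{\xi\in\R}\ \min_{d\in D}\|\xi d\|
\end{equation}
be the quantity appearing in the lonely runner problem. Cantor and Gordon
\cite{CG} showed that $\mu(D)\ge\kappa(D)$, with equality if $D$ has one or
two elements. For four elements the inequality can be strict \cite{Ha,LZ}.
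The question whether equality holds for every triple goes back to
\cite{CG,Ha}. It is recorded as open in \cite{Li,LR}, and we know of no
earlier solution.

Many families of triples have been treated individually. Haralambis \cite{Ha}
found $\mu$ for most sets $\{1,j,k\}$, and Liu and Robinson \cite{LR} added
further cases. Gupta \cite{Gu} gave lower bounds for general triples and
exact values for some. The value for $\{a,b,a+b\}$ was conjectured by
Rabinowitz and Proulx \cite{RP} and established by Liu and Zhu \cite{LZ}.
Zhu \cite{Zh} determined the chromatic number of the distance graph for all
triples and estimated its circular and fractional chromatic numbers. Other
families were settled in \cite{CGHRS} by discharging.

Our main result covers all triples. For $D=\{a_1,a_2,a_3\}$ we prove that
\begin{equation}\label{main}
\mu(D)=\kappa(D)=\frac12-\frac12\ \min_{t_1,t_2,t_3\ \mathrm{odd}}\
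\max_{i<j}\frac{|t_ia_j-t_ja_i|}{a_i+a_j}.
\end{equation}
The density is attained by an AC of period $a_i+a_j$ for some $i<j$. It
follows that the fractional and circular chromatic numbers of the distance
graph coincide.

The equality $\mu=\kappa$ persists when $\Z$ is replaced by any infinite
abelian group generated by three differences, or by any finite abelian group
generated by two. This also solves the version of Motzkin's problem on the
circle, introduced in \cite{CCRS}, for all pairs and for all triples that
contain an irrational number. That paper gave the exact answer for pairs
containing an irrational number and an estimate for rational pairs.

For $D=\{x,y,y-x,y+x\}$, with $x<y$ coprime, Liu and Zhu \cite{LZ} showed that
$\mu(D)=1/4$ when $x+y$ is odd. When $x$ and $y$ are both odd, they constructed
an AC of density
\begin{equation}\label{four}
\frac14-\frac1{4(xy+y-x)}
\end{equation}
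and conjectured that it is optimal. We prove this conjecture. For $x\ge3$ the
value \eqref{four} exceeds $\kappa(D)$, so the first equality in \eqref{main}
does not extend to four differences.

The language of forces comes from the work of Mazel, Stuhl and Suhov \cite{MSS} on sphere
packings of $\Z^3$. They let each particle exert a \emph{local repelling
force} on nearby sites, vacant ones included. The force is chosen so that one
configuration maximizes the total force at every site simultaneously.
Summation over the sites then gives the optimal density, together with an
m-potential in the sense of \cite{HS}. This scheme also fits our proof of
\eqref{four}. For \eqref{main} we introduce three forces and show that, at
each site, the \emph{smallest} of them is at most $\kappa(D)$. The reason is
geometric. Any $a_1+a_2+a_3$ consecutive integers form a torus tiled by
rhombi, an AC on this torus has a height function, and the slope of that
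function is a rotation of the circle. Passing from such a local alternative
to a density bound is an idea of Haralambis \cite{Ha}; here it takes the form
of an explicit m-potential.

The results are collected in Table 1. The following questions remain.
\begin{description}
\item{1)} Does $\mu=\kappa$ hold for any $r+2$ differences generating $\Z^r$,
when $r\ge2$?
\item{2)} Which four-element sets $D\subset\Z$ satisfy $\mu(D)=\kappa(D)$?
\item{3)} For which triples do the ACs of maximal density have positive entropy?
\end{description}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
group & differences & $\mu$ & reference\\ \hline
$\Z$ & one or two & $\kappa$ & \cite{CG}\\ \hline
$\Z$ & three & $\kappa$ & Corollary 3.2\\ \hline
infinite abelian & at most three & $\kappa$ & Theorem 4.1A\\ \hline
finite abelian & at most two & $\kappa$ & Theorem 4.1B\\ \hline
$\Z$ & $x,\,y,\,y\pm x$ with $x,y$ odd & \eqref{four} & Theorem 5.1B\\ \hline
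\end{tabular}
\caption{{\bf Maximal densities.} In each row the differences generate the group.}
\end{table}

Section 2 contains the definitions and the geometric tools. Section 3 treats
three differences in a group of rank one, which includes $\Z$, and Section 4
the other groups. Section 5 deals with the four differences $x,y,y\pm x$.
Appendix A derives the formula for $\kappa$.

\section{The HC model: local repelling forces, m-potentials, perfect
configurations and stepped surfaces}

Let $G=\Z^r\times K$, where $K$ is a finite abelian group. Let
$D=(d_1,\dots,d_k)$ be a list of non-zero elements generating $G$;
repetitions are allowed. A configuration $\phi:G\to\{0,1\}$ is admissible if
$\phi(g)\phi(g+d_i)=0$ for all $g$ and $i$. With $\Lambda_N=[-N,N]^r\times K$,
put
\[
\mu=\sup_{\phi\ \mathrm{admissible}}\ \limsup_{N\to\infty}
\frac{\sharp(\phi\cap\Lambda_N)}{\sharp\Lambda_N},
\qquad
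\kappa=\max_{\chi}\ \min_i\|\chi(d_i)\|.
\]
Here $\chi$ runs over the compact group of characters, that is, of
homomorphisms $G\to\R/\Z$. For $G=\Z$ these are the numbers from Section 1.
Requiring $D$ to generate $\Z$ loses nothing: dividing $D$ by its greatest
common divisor changes neither $\kappa(D)$ nor $\mu(D)$, as one sees for $\mu$
by treating each residue class separately.

The lower bound is the argument of \cite{CG}.

\begin{lemma}\label{lower}
We have $\mu\ge\kappa$.
\end{lemma}

\begin{proof}
Let $\chi$ attain $\kappa$. For $u\in\R/\Z$ put
$\phi_u=\{g:\chi(g)+u\in[0,\kappa)\}$. Any two particles $g,g'$ satisfy
$\|\chi(g-g')\|<\kappa$, so $\phi_u$ is admissible. The occupied fraction of
$\Lambda_N$, averaged over $u$, equals $\kappa$. Now apply Fatou's lemma to
the vacant fraction.
\end{proof}

Upper bounds will be stated using the construction of \cite{MSS}. A \emph{local
repelling force} (LRF) is a finitely supported function $f:G\to[0,\infty)$
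with $C=\sum_g f(g)>0$. The total force on a site $g$ is
\[
F(g)=\sum_{v\in\phi}f(v-g).
\]

\begin{lemma}\label{force}
If $F(g)\le F^*$ for all ACs and all $g$, then $\mu\le F^*/C$.
\end{lemma}

\begin{proof}
Sum $F(g)$ over $g\in\Lambda_N$. Every particle of $\Lambda_N$, apart from
those in a boundary layer of bounded width, contributes $C$.
\end{proof}

An \emph{m-potential} is a translation-covariant family of local functions
$U_g(\phi)\ge0$ on ACs with two properties. First,
\[
\sum_{g\in\Lambda_N}U_g(\phi)
=\mu\,\sharp\Lambda_N-\sharp(\phi\cap\Lambda_N)+O(N^{r-1}).
\]
Second, all the $U_g$ vanish on some AC. Such an AC is a \emph{perfect
configuration} (PC). In Lemma \ref{force}, if some AC has $F\equiv F^*$, then
$(F^*-F(g))/C$ is an m-potential.

Now let $k=3$, and let
\[
L=\{z\in\Z^3:\ z_1d_1+z_2d_2+z_3d_3=0\}
\]
be the lattice of relations, so that $G=\Z^3/L$. An AC lifts to an
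$L$-periodic function on $\Z^3$, again denoted by $\phi$. Two sites $z$ and
$z+e_i$ are never both occupied, where $e_1,e_2,e_3$ is the standard basis.

For the rest of this section assume $r=1$. The $\Z$-coordinate of an element
of $G=\Z\times K$ is called its \emph{level}. Let $a_i$ be the level of $d_i$.
Replacing $d_i$ by $-d_i$ affects neither admissibility nor $\kappa$, so we
assume $a_i\ge0$. Put
\[
s=a_1+a_2+a_3\ge1,\qquad h(z)=a_1z_1+a_2z_2+a_3z_3 .
\]
Then $h(z)$ is the level of the image of $z$ in $G$. The lattice $L$ has rank
two and spans the plane $E=\{z\in\R^3:h(z)=0\}$. For $n\in\Z$ define the
\emph{stepped surface}
\[
\Sigma_n=\{z\in\Z^3:\ n\le h(z)<n+s\}.
\]
We make it a graph by joining $z$ and $z+e_i$ whenever both lie in
$\Sigma_n$. The next lemma is a standard property of arithmetic discrete
planes; compare \cite{Re,Th}.

\begin{lemma}\label{rhombi}
Projection along ${\bf 1}=(1,1,1)$ identifies $\Sigma_n$ with the graph of
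vertices and edges of a tiling of the plane by rhombi. The group $L$ acts on
this tiling as a rank-two lattice of translations.
\end{lemma}

\begin{proof}
The projection of $\Z^3$ is a triangular lattice whose edges are the images
of the segments $[z,z+e_i]$. Since $h({\bf 1})=s$, each of its vertices has
exactly one representative in $\Sigma_n$. Let $z\in\Sigma_n$. As
$0\le a_i\le s$, the representative of $z+e_i$ is either $z+e_i$ or
$z+e_i-{\bf 1}$. In the second case call the edge \emph{broken}. The unbroken
edges are precisely the edges of $\Sigma_n$.

The boundary of an elementary triangle consists of the steps $e_1,e_2,e_3$ in
some order, and these add up to ${\bf 1}$. Hence exactly one side of each
triangle is broken. Erasing the broken edges merges the triangles in pairs
and gives the required tiling. Finally, $L$ preserves $\Sigma_n$, and the
projection is injective on $E$ because $h({\bf 1})\ne0$.
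\end{proof}

Call an edge \emph{vacant} if both its ends are vacant. For an AC, the
indicator that the edge $\{z,z'\}$ is vacant equals $1-\phi(z)-\phi(z')$. We
integrate this indicator with suitable signs, in the manner of the duality
between colorings and flows on an orientable surface \cite{DGMVZ}.

\begin{lemma}\label{height}
For every AC $\phi$ and every $n$ there are a function $H:\Sigma_n\to\Z$ and a
homomorphism $\lambda:L\to\Z$ such that
\begin{align}
|H(z)-H(z')|&=1-\phi(z)-\phi(z')
 &&\text{for each edge $\{z,z'\}$ of $\Sigma_n$},\label{h1}\\
H(z+w)-H(z)&=\lambda(w)
 &&\text{for $z\in\Sigma_n$, $w\in L$},\label{h2}\\
\lambda(w)&\equiv w_1+w_2+w_3\pmod 2
 &&\text{for $w\in L$}.\label{h3}
\end{align}
\end{lemma}

\begin{proof}
A rhombus with $m$ occupied vertices has $4-2m$ vacant sides. Consider the
quotient of the tiling by $L$, which is a torus with finitely many faces. The
edges dual to the vacant edges form a finite multigraph, possibly with loops,
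in which all degrees are even. Split it into closed trails and orient each
trail. Then the in-degree of every dual vertex equals its out-degree. Lift
this orientation to the plane.

For a directed edge of $\Sigma_n$ put $\eta=0$ if it is not vacant. Otherwise
put $\eta=1$ if its dual edge crosses it from left to right, and $\eta=-1$ if
from right to left. Reversing the edge changes the sign of $\eta$. The sum of
$\eta$ counterclockwise around a rhombus is the out-degree minus the
in-degree, which is zero. As the plane is simply connected, $\eta$ is the
increment of a function $H:\Sigma_n\to\Z$. This gives \eqref{h1}.

Since $\eta$ is $L$-periodic, the difference $H(z+w)-H(z)$ does not depend on
$z$. It is therefore additive in $w$, which gives \eqref{h2}. To get
\eqref{h3}, add \eqref{h1} along a path of $m$ edges from $z$ to $z+w$. Modulo
$2$ this yields
\[
\lambda(w)\equiv m+\phi(z)+\phi(z+w)\equiv m\equiv w_1+w_2+w_3 .\qedhere
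\]
\end{proof}

\section{Case of three differences in a group of rank one}

Let $G=\Z\times K$ and $k=3$, with the notation of Section 2. In Motzkin's
original problem $K$ is trivial and $D=(a_1,a_2,a_3)$.

Let $\mathcal P$ be the set of positive numbers among $a_1+a_2$, $a_1+a_3$ and
$a_2+a_3$. For $p\in\mathcal P$ we use the LRF
\begin{equation}
f_p(g)=\begin{cases}
1/(p\,\sharp K),&\text{if the level of $g$ lies in $[0,p)$},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Its normalizing constant is $C=1$. The total force on a site of level $n$ is
denoted by $F_p(n)$. It equals the occupied fraction of the levels
$n,\dots,n+p-1$.

\begin{T3A}
For every AC and every $n\in\Z$,
\[
\min_{p\in\mathcal P}F_p(n)\le\kappa .
\]
\end{T3A}

\begin{proof}
Take $H$ and $\lambda$ from Lemma \ref{height}, and extend $\lambda$ to a real
linear functional on $E$. Write $|z|_1=|z_1|+|z_2|+|z_3|$ and
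\[
\vartheta=\max\{|\lambda(z)|:\ z\in E,\ |z|_1=1\}.
\]
We show that $(1-\vartheta)/2$ lies between the smallest force and $\kappa$.

\smallskip
\emph{Step 1: each force bounds one value of $\lambda$.} Fix $i<j$ with
$p=a_i+a_j>0$. The vector $w_{ij}=a_je_i-a_ie_j$ lies in $E$ and has
$|w_{ij}|_1=p$. On the set $W=\{z\in\Z^3:n\le h(z)<n+p\}\subseteq\Sigma_n$
define
\[
\sigma(z)=\begin{cases}
z+e_i,&n\le h(z)<n+a_j,\\
z-e_j,&n+a_j\le h(z)<n+p.
\end{cases}
\]
The first branch maps onto the levels $[n+a_i,n+p)$ and the second onto the
levels $[n,n+a_i)$. Thus $\sigma$ is a bijection of $W$. It moves each point
along an edge of $\Sigma_n$ and commutes with translations by $L$.

Consequently $\sigma$ permutes the $p\,\sharp K$ elements of $W/L$. Each cycle
of this permutation lifts to a path from some $z$ to $z+w$ with $w\in L$. By
\eqref{h2}, the increment of $H$ along the path is $\lambda(w)$. The cycles
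together use $a_j\,\sharp K$ steps $e_i$ and $a_i\,\sharp K$ steps $-e_j$, so
their vectors $w$ add up to $(\sharp K)\,w_{ij}$. By \eqref{h1},
\[
\sharp K\,|\lambda(w_{ij})|
\le\sum_{z\in W/L}\big(1-\phi(z)-\phi(\sigma z)\big)
=p\,\sharp K\,\big(1-2F_p(n)\big).
\]
In other words,
\begin{equation}\label{cycle}
F_p(n)\le\frac12\Big(1-\frac{|\lambda(w_{ij})|}{|w_{ij}|_1}\Big).
\end{equation}

\emph{Step 2: one of these values is extremal.} Let $\{i,j,m\}=\{1,2,3\}$. If
$a_i+a_j>0$, the plane $z_m=0$ meets $E$ in the line spanned by $w_{ij}$.
Otherwise it coincides with $E$. The norm $|\cdot|_1$ is linear on each of the
sectors into which these lines cut $E$. Hence every vertex of its unit ball in
$E$ has the form $\pm w_{ij}/|w_{ij}|_1$. The maximum defining $\vartheta$ is
attained at a vertex, so \eqref{cycle} gives
\begin{equation}\label{left}
\min_{p\in\mathcal P}F_p(n)\le\frac{1-\vartheta}2 .
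\end{equation}
In particular, $\vartheta\le1$.

\smallskip
\emph{Step 3: $\lambda$ defines a character.} By the Hahn--Banach theorem,
$\lambda$ extends to $\R^3$ with the same norm. Thus
$\lambda(z)=\sum_i\tau_iz_i$ on $E$, with all $|\tau_i|\le\vartheta$. Put
\[
\chi(z)=\sum_{i=1}^3\frac{1-\tau_i}2\,z_i \pmod 1,\qquad z\in\Z^3 .
\]
For $w\in L$ the sum equals $(w_1+w_2+w_3-\lambda(w))/2$, an integer by
\eqref{h3}. So $\chi$ is a character of $G$. It satisfies
\[
\|\chi(d_i)\|=\frac{1-|\tau_i|}2\ge\frac{1-\vartheta}2,\qquad i=1,2,3.
\]
Therefore $\kappa\ge(1-\vartheta)/2$. Together with \eqref{left}, this proves
the theorem.
\end{proof}

The minimizing $p$ may depend on $n$ and $\phi$, so Lemma \ref{force} does not
apply directly. We combine the three forces into a single potential. Let
$\nu_m$ be the occupied fraction of level $m$. Choose $\Phi:\Z\to\R$ with
$\Phi(m+1)-\Phi(m)=\nu_m-\kappa$, and put
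\begin{equation}\label{pot}
\Psi(n)=\min_{n\le m<n+s}\Phi(m),\qquad U_n=\Psi(n)-\Psi(n+1).
\end{equation}
The value $U_n$ depends only on the particles in the levels $n,\dots,n+s-1$.

\begin{T3B}
For every AC we have $U_n\ge0$ for all $n$. Any $N$ consecutive levels contain
at most $\kappa\,(N+s-1)\,\sharp K$ particles. Consequently, $\mu=\kappa$.
\end{T3B}

\begin{proof}
By Theorem 3.1A there is $p$ with $1\le p\le s$ and $\Phi(n+p)\le\Phi(n)$. The
minimum defining $\Psi(n+1)$ includes $\Phi(n+p)$. It also includes every term
of the minimum defining $\Psi(n)$, except $\Phi(n)$. Hence
$\Psi(n+1)\le\Psi(n)$.

In one step $\Phi$ decreases by at most $\kappa$, so
$\Psi(m)\le\Phi(m)\le\Psi(m)+\kappa(s-1)$. It follows that
\[
\sum_{m=n}^{n+N-1}\nu_m=\kappa N+\Phi(n+N)-\Phi(n)
\le\kappa(N+s-1)-\sum_{m=n}^{n+N-1}U_m .
\]
This gives the bound on the number of particles and hence $\mu\le\kappa$.
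Lemma \ref{lower} gives the opposite inequality.
\end{proof}

\begin{C3}
Let $D=\{a_1,a_2,a_3\}$ be any set of three positive integers.
\begin{description}
\item{\rm(i)} Formula \eqref{main} holds, and $\mu(D)$ is attained by an AC of
period $a_i+a_j$ for some $i<j$.
\item{\rm(ii)} If $\gcd(a_1,a_2,a_3)=1$, then \eqref{pot} is an m-potential.
The periodic PCs are exactly the periodic ACs of density $\kappa(D)$.
\item{\rm(iii)} The fractional and circular chromatic numbers of the distance
graph both equal $1/\kappa(D)$.
\end{description}
\end{C3}

\begin{proof}
(i) Formula \eqref{main} follows from Theorem 3.1B and Lemma \ref{kappa} in
Appendix A. By that lemma, $\kappa$ is attained at some $\xi$ with
$(a_i+a_j)\xi\in\Z$. The AC $\{n:\xi n\bmod1\in[0,\kappa)\}$ has period
$a_i+a_j$. If $q$ is the reduced denominator of $\xi$, its density is
$\lceil\kappa q\rceil/q\ge\kappa$. By Theorem 3.1B the density equals $\kappa$.

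(ii) The sum of the $U_n$ telescopes, and $\Phi-\Psi$ is bounded. For an AC of
period $q$ and density $\rho$, the sum over a period equals $q(\kappa-\rho)$.
As its terms are non-negative, they all vanish if and only if $\rho=\kappa$.
Such an AC exists by (i).

(iii) The map $n\mapsto\xi n\bmod1$ sends adjacent vertices to points at
distance at least $\kappa$ on a circle of length one. So the circular
chromatic number is at most $1/\kappa$. It is at least the fractional
chromatic number, which equals $1/\mu$ \cite{CLZ}.
\end{proof}

\section{Cases of higher rank and of finite groups}

In rank at least two there is at most one independent relation, and a single
LRF supported on a closed walk is enough. For two differences this case
appears in \cite{CCRS}.

\begin{T4A}
If an infinite abelian group is generated by a list $D$ of at most three
non-zero elements, then $\mu=\kappa$.
\end{T4A}

\begin{proof}
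Repeating an element if necessary, assume $k=3$. Rank one is covered by
Theorem 3.1B. In higher rank $L=\Z w$ for some $w\in\Z^3$, possibly zero. Put
$m=|w|_1$. By Lemma \ref{lower} it suffices to show $\mu\le\kappa$.

If $m$ is even, then $\chi(d_i)=1/2$ defines a character, so $\kappa=1/2$.
Lemma \ref{force}, applied to the indicator of $\{0,d_1\}$, gives $\mu\le1/2$.

If $m$ is odd, the relation $w$ gives a closed walk in $G$ with $m$ steps of
the form $\pm d_i$. Let $f(g)$ be the number of its visits to $g$, so that
$C=m$. In any translate of the walk, two cyclically consecutive positions
cannot both be occupied. Hence $F\le(m-1)/2$ and $\mu\le(m-1)/(2m)$. On the
other hand,
\[
\chi(d_i)=\frac12-\frac{\operatorname{sgn}w_i}{2m}
\]
defines a character, because $(w_1+w_2+w_3-1)/2\in\Z$. Therefore
$\kappa\ge(m-1)/(2m)$.
\end{proof}

\begin{T4B}
If a finite abelian group $K$ is generated by non-zero elements $d_1,d_2$,
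then $\mu=\kappa$.
\end{T4B}

\begin{proof}
Consider $\Z\times K$ with the differences $(0,d_1)$, $(0,d_2)$ and $(1,0)$.
It has the same value of $\kappa$, since a character may send $(1,0)$ to
$1/2$. Here $s=1$. An AC in $K$, placed on level zero, is an AC in
$\Z\times K$. By Theorem 3.1B with $N=1$, it has at most $\kappa\,\sharp K$
particles. Lemma \ref{lower} completes the proof.
\end{proof}

Theorem 4.1B fails for three generators. For the three non-zero elements of
$(\Z/2\Z)^2$ one has $\mu=1/4$ and $\kappa=0$.

Let $D$ be a finite set of non-zero elements of $\R/\Z$, and let $G$ be the
subgroup it generates. It is shown in \cite{CCRS} that the supremum of the
Lebesgue measures of Borel sets with no difference in $D$ equals the number
$\mu$ for $G$ and $D$. By Theorems 4.1A and 4.1B, this supremum equals
$\kappa$ for every pair and for every triple containing an irrational number.

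\section{Case $D=\{x,y,y-x,y+x\}$}

Let $x<y$ be odd coprime positive integers, and put
\[
T=\{0,x,y,x+y\},\qquad M=xy+y-x .
\]
The non-zero elements of $T-T$ are those of $\pm D$. So $\phi$ is admissible
if and only if the sets $v+T$, $v\in\phi$, are disjoint. A site covered by
none of them is called a \emph{hole}. We use the LRF
\begin{equation}\label{f4}
f(v)=\sharp\big((v+T)\cap[0,M)\big).
\end{equation}
Its normalizing constant is $C=4M$. The total force $F(n)$ is the number of
covered sites in $[n,n+M)$.

We first construct an AC with the density \eqref{four} found in \cite{LZ}. The
numbers $A=y-1$ and $B=x+1$ are even, and $AB+1=M$. The homomorphism
$\psi(i,j)=ix+jy$ maps $\Z^2$ onto $\Z/M\Z$. Its kernel contains $(A,1)$ and
$(-1,B)$. These vectors have determinant $M$, so they generate the kernel.

We claim that $\psi$ is injective on the rectangle $R=[0,A)\times[0,B)$.
Suppose that a kernel vector $(\alpha A-\beta,\alpha+\beta B)$ is a difference
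of two points of $R$. We may assume $\alpha\ge0$. If $\alpha>0$, then
$\alpha A-\beta<A$ forces $\beta>0$, and so $\alpha+\beta B>B$, which is
impossible. Thus $\alpha=0$, and then $|\beta B|<B$ gives $\beta=0$.

Split $R$ into $2\times2$ squares. Let $\phi^*$ consist of the integers whose
residues are the images of the lower left corners of these squares. Then the
sets $v+T$, $v\in\phi^*$, are disjoint and cover $M-1$ residue classes modulo
$M$. Hence $\phi^*$ is an AC with $F\equiv M-1$.

The proof below is an arithmetic form of the fact that horizontal and vertical
interfaces cannot cross in a packing of $2\times2$ squares. These interfaces
are the ``sticks'' of Hadas and Peled \cite{HP}.

\begin{T5A}
For every AC and every $n$ we have $F(n)\le M-1$. That is, any $M$ consecutive
sites contain a hole.
\end{T5A}

\begin{proof}
Suppose, after a translation, that $[1,M]$ contains no hole. The function
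$b(n)=\phi(n)+\phi(n-x)$ takes the values $0$ and $1$, and
\[
b(n)+b(n-y)=1,\qquad 1\le n\le M .
\]
Put $P(n)=(-1)^n(2b(n)-1)\in\{-1,1\}$. As $y$ is odd, $P(n)=P(n-y)$ for
$1\le n\le M$. Thus, on $[1-y,M]$, the function $P$ agrees with a function
$\overline P$ of $n\bmod y$.

The identity $\overline P(i+x)=-\overline P(i)$ cannot hold for all residues
$i$: applying it $y$ times would give $\overline P(i)=-\overline P(i)$. Choose
$i$ with $\overline P(i+x)=\overline P(i)$. Let $n\equiv i\pmod y$ and
$1-y\le n\le M-x$. Then $P(n+x)=P(n)$. Since $x$ is odd, this means
$b(n+x)+b(n)=1$, or
\[
\phi(n+x)+2\phi(n)+\phi(n-x)=1 .
\]
So one of the sites $n\pm x$ is occupied.

Exchanging the roles of $x$ and $y$, we obtain a residue $j$ such that one of
the sites $n\pm y$ is occupied whenever $n\equiv j\pmod x$ and
$1-x\le n\le M-y$.

The interval $[1-x,M-y]$ is contained in $[1-y,M-x]$ and has $M-y+x=xy$ sites.
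By the Chinese remainder theorem it contains a number $n$ satisfying both
congruences. The two resulting particles differ by $y-x$ or by $y+x$. This
contradicts admissibility.
\end{proof}

\begin{T5B}
We have $\mu(D)=(M-1)/(4M)$, which is the value \eqref{four}. The force
\eqref{f4} generates an m-potential, whose PCs are the ACs in which the holes
form one residue class modulo $M$. If $x\ge3$, then $\mu(D)>\kappa(D)$.
\end{T5B}

\begin{proof}
Theorem 5.1A and Lemma \ref{force} give $\mu(D)\le(M-1)/(4M)$, and $\phi^*$
attains this bound. An AC is perfect if and only if each interval of $M$ sites
contains exactly one hole. Equivalently, its holes form one residue class
modulo $M$.

The integer $(M-1)/4$ is coprime to $M$, so the reduced denominator of
$\mu(D)$ is $M$. By Lemma \ref{kappa}, the denominator of $\kappa(D)$ divides
a sum of two distinct elements of $D$. It is therefore at most $x+2y$. For
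$x\ge3$ we have $M-(x+2y)=(x-1)(y-2)-2>0$. Hence $\mu(D)\ne\kappa(D)$, and
Lemma \ref{lower} gives $\mu(D)>\kappa(D)$.
\end{proof}

\section{Appendix A: The number $\kappa(D)$}

The following description of $\kappa$ is essentially known; compare
\cite{Ha,Li}. We include a proof for completeness.

\begin{lemma}\label{kappa}
Let $D=\{a_1,\dots,a_k\}$ be a set of $k\ge2$ positive integers. Then
\[
1-2\kappa(D)=\min_{t_1,\dots,t_k\ \mathrm{odd}}\ \max_{i<j}
\frac{|t_ia_j-t_ja_i|}{a_i+a_j}.
\]
Moreover, $\kappa(D)$ is attained at some $\xi$ with $(a_i+a_j)\xi\in\Z$ for a
pair $i<j$.
\end{lemma}

\begin{proof}
For real $u$ we have $1-2\|u\|=\min_{t\ \mathrm{odd}}|2u-t|$. Hence
\[
1-2\kappa(D)=\min_{t_1,\dots,t_k\ \mathrm{odd}}\ \min_\xi\ \max_i|2\xi a_i-t_i| .
\]
Fix the $t_i$ and $\theta\ge0$. Each condition $|2\xi a_i-t_i|\le\theta$
defines an interval of values of $\xi$. These intervals have a common point if
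and only if they intersect in pairs. The intervals with indices $i$ and $j$
intersect if and only if $|t_ia_j-t_ja_i|\le\theta(a_i+a_j)$. This proves the
formula.

For the least possible $\theta$, some two of the intervals meet in a single
point $\xi$. At this point $2\xi a_i-t_i=-(2\xi a_j-t_j)$, so
$(a_i+a_j)\xi=(t_i+t_j)/2\in\Z$.
\end{proof}

\end{document}
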